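\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\C{\mathbb{C}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Lie algebras with vanishing Leibniz homology]{Finiteness theorems for Lie algebras with vanishing Leibniz homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirashvili conjectured in 2013 that a finite-dimensional complex Lie algebra whose Leibniz homology vanishes in positive degrees is semisimple. We prove this up to finitely many exceptions for each value of the dimension of the derived algebra of the radical, semisimple direct summands being ignored. For a fixed Levi factor, we prove it up to finitely many exceptions for each number of irreducible summands of this derived algebra. We also show that, for a fixed Levi factor, the radical of a counterexample with $N$ generators must have dimension at least $N^{2-o(1)}$. The full conjecture remains open.
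\end{abstract}

\maketitle

\section{Introduction}

The smallest perfect Lie algebra which is not semisimple is $\mathfrak{sl}_2\ltimes\C^2$. Leibniz homology distinguishes it from the semisimple algebras at once. If $x,y$ is a basis of $\C^2$, the tensor $x\otimes y-y\otimes x$ is a Leibniz cycle which does not bound, whereas the Leibniz homology of a semisimple Lie algebra is zero in all positive degrees \cite{Nt,P1}. Pirashvili \cite{P2} called a Lie algebra with this vanishing property \emph{strongly perfect}, and conjectured that every finite-dimensional strongly perfect complex Lie algebra is semisimple.\footnote{This is the ``weak conjecture'' of \cite{P2}. It should not be confused with the conjecture of \cite{P3} on free Leibniz algebras, which was proved by Mostovoy \cite{Mo}.}

A Lie algebra is strongly perfect exactly when it is perfect and all of its adjoint cohomology vanishes. The conjecture is therefore easy when the radical has a positive grading invariant under a Levi factor, since such a grading gives an outer derivation. The problem lies with the radicals which have no such grading. Perfect non-semisimple algebras without centre and without outer derivations were constructed in \cite{An,Be,GOR}, and the example of \cite{ABBP} has no second adjoint cohomology either. Burde and Wagemann \cite{BW1} proved the conjecture when the radical is abelian or, more generally, splits over its centre. The other cases that we know to have been checked, such as Benayadi's algebra \cite{BW1}, the algebras of dimension at most nine \cite{BW2} and some families in \cite{GOR}, are settled by finding adjoint cohomology in degree at most two.

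In this note we construct non-zero classes without assuming a grading and without restricting the degree. Let $\g=\s\ltimes\n$ be a Levi decomposition of a strongly perfect Lie algebra. Write $N$ for the dimension of $\n/[\n,\n]$, $M$ for the dimension of $[\n,\n]$, and $\ell$ for the number of irreducible summands of the $\s$-module $[\n,\n]$. We prove that
\begin{enumerate}
\item $\dim\n\leq(2M)^{3M+2}$;
\item $M\geq N^2/\bigl(C(\log N)^{C}\bigr)$ whenever $N\geq C$;
\item $\dim \n\leq C(\ell+1)^{C}$,
\end{enumerate}
where $C$ depends only on $\s$. These are Theorems~\ref{thm:derived}, \ref{thm:wide} and \ref{thm:length}. The case $M=0$ of the first inequality is the result on abelian radicals mentioned above. Since a strongly perfect Lie algebra is rigid, the first and the third inequalities give the finiteness statements of the abstract. These results fall short of the conjecture: we neither exclude the possible exceptions nor exhibit one.

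There are two constructions, and both use ideas from elsewhere. The first finds invariant antisymmetric tensors in the generators of $\n$ which are killed by all brackets. For an abelian radical such classes appear in Lodder's work \cite{Lo}. We prove that they exist by a generating function inequality in the manner of Golod and Shafarevich \cite{GS}, together with an estimate of an integral over a compact group. Estimates of this kind are familiar for the tensor powers of one fixed representation \cite{TZ}; here the estimate has to be uniform in the representation. The second construction uses the fundamental cycle of a graded ideal. The ideal is found by discarding bilinear forms of low rank, as in the regularisation arguments of Schmidt \cite{Sch} and Ananyan--Hochster \cite{AH}.

\section{Definitions}

All Lie algebras and modules are finite-dimensional over $\C$.

\subsection{Leibniz homology}
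The Leibniz homology $HL_*(\g)$ of a Lie algebra $\g$ is the homology of the tensor algebra $T(\g)$ with the differential
\begin{equation}\label{eq:boundary}
\partial(x_1\otimes\dots\otimes x_k)=\sum_{i<j}(-1)^j\,x_1\otimes\dots\otimes[x_i,x_j]\otimes\dots\otimes\widehat{x}_j\otimes\dots\otimes x_k ,
\end{equation}
where the bracket occupies the $i$th place. The same formula on the exterior algebra $\Lambda\g$ defines the Chevalley--Eilenberg homology $H_*(\g)$. The projection $T(\g)\to\Lambda\g$ is a chain map. In the language of \cite{Mo}, it comes from the morphism of the universal enveloping DG Lie algebra of $\g$ to the cone on $\g$.

\subsection{Strongly perfect Lie algebras}
We say that $\g$ is \emph{strongly perfect} if $HL_k(\g)=0$ for all $k\geq1$. This holds if and only if $\g$ is perfect and $H^k(\g,\g)=0$ for all $k\geq 0$; see \cite[Lemma 4.2]{P2} and \cite[Section 2]{BW1}. A perfect Lie algebra is unimodular, so Poincar\'e duality \cite{Ko} shows that a strongly perfect $\g$ also satisfies
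\begin{equation}\label{eq:vanish}
H_k(\g,\g)=0\qquad\text{for all }k\geq0 .
\end{equation}

From now on $\g=\s\ltimes\n$ is a Levi decomposition of a non-zero perfect Lie algebra. The radical $\n$ is then nilpotent. We fix an $\s$-stable complement $V$ to $[\n,\n]$ in $\n$; it generates $\n$. As in the introduction,
$$N=\dim V,\qquad M=\dim[\n,\n],$$
and $\ell$ is the length of the $\s$-module $[\n,\n]$.

\subsection{Uniform modules}
Let $K=K_1\times\dots\times K_r$ be the simply connected compact group with complexified Lie algebra $\s$, written as a product of simple factors. Fix a bi-invariant Riemannian metric on $K$ and let $dg$ be the Haar measure of total mass one. We write $\chi_U$ for the character of a module $U$, and $V_\lambda$ for the irreducible module of highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$. Let $\|\lambda_i\|$ be the largest value of $\lambda_i$ on a simple coroot of $K_i$. Note that $\|\lambda_i\|<\dim V_\lambda$.

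Call a module $U$ \emph{uniform} if the centre $Z(K)$ acts on it by scalars and there are integers $L_1,\dots,L_r\geq0$ such that
$$L_i\leq\|\lambda_i\|\leq 2L_i\qquad(1\leq i\leq r)$$
for every $V_\lambda\subseteq U$. An irreducible module is uniform. Taking each $L_i$ to be zero or a power of two, we see that any module of dimension $n\geq1$ is a direct sum of at most
\begin{equation}\label{eq:pieces}
|Z(K)|\,(2+\log_2n)^r
\end{equation}
uniform modules.

The letters $c$ and $C$ stand for positive constants which depend only on $\s$ and may change from line to line.

\section{Two constructions of cycles}

Both constructions produce $\s$-invariant cycles of $\n$. These can be tested without reference to $\g$.

\begin{lemma}\label{lem:detect}
An $\s$-invariant cycle in $\Lambda\n$ which is non-zero in $H_*(\n)$ is non-zero in $H_*(\g)$.
\end{lemma}
\begin{proof}
Consider the map from $\Lambda\g$ to the coinvariants $(\Lambda\n)_\s$ which kills every monomial with a factor in $\s$. It is a chain map. By complete reducibility, it restricts to an isomorphism on $(\Lambda\n)^\s$. Hence an invariant cycle of $\n$ which bounds in $\Lambda\g$ bounds in $(\Lambda\n)^\s$.
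\end{proof}

\subsection{Antisymmetric tensors in the generators}

\begin{proposition}\label{prop:tensors}
Let $U\subseteq V$ be an $\s$-submodule. If
$$\dim(\Lambda^kU)^\s>\dim\bigl([U,U]\otimes\Lambda^{k-2}U\bigr)^\s$$
for some $k\geq1$, then the map $HL_k(\g)\to H_k(\g)$ is non-zero.
\end{proposition}
\begin{proof}
Identify $\Lambda^kU$ with the space of antisymmetric tensors in $U^{\otimes k}$. The bracket of the first two factors is an $\s$-linear map $\Lambda^kU\to[U,U]\otimes\Lambda^{k-2}U$, where $\Lambda^{-1}U=0$. By assumption, its kernel contains a non-zero invariant $\xi$. Since $\xi$ is antisymmetric, it is killed by the bracket of any two factors. Thus every term of (\ref{eq:boundary}) vanishes on $\xi$, and $\xi$ is a Leibniz cycle. Its image in $H_k(\n)$ is non-zero, because its image in $H_k(\n/[\n,\n])=\Lambda^kV$ is. Now apply Lemma~\ref{lem:detect}.
\end{proof}

\subsection{Fundamental cycles of graded ideals}
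For a nilpotent Lie algebra $\h$, let $[\h]$ be a generator of the top exterior power of $\h$. It is a cycle, since $\h$ is unimodular.

\begin{lemma}\label{lem:trace}
Let $\g$ be strongly perfect, and let $\h\subseteq\g$ be a nilpotent subalgebra which has a derivation $D$ of non-zero trace. Then $[\h]$ is zero in $H_*(\g)$.
\end{lemma}
\begin{proof}
A derivation is a 1-cocycle with adjoint coefficients. The cap product with $D$,
$$x_1\wedge\dots\wedge x_k\mapsto\sum_i(-1)^{i-1}Dx_i\otimes x_1\wedge\dots\wedge\widehat{x}_i\wedge\dots\wedge x_k ,$$
therefore gives a map $H_k(\h)\to H_{k-1}(\h,\h)$. Exterior multiplication gives a natural map $H_{k-1}(\h,\h)\to H_k(\h)$. The composite sends $[\h]$ to $\operatorname{tr}(D)[\h]$. By naturality, the image of $\operatorname{tr}(D)[\h]$ in $H_k(\g)$ comes from $H_{k-1}(\g,\g)$, and this group is zero by (\ref{eq:vanish}).
\end{proof}

The next statement supplies graded ideals whose fundamental cycles do not bound.

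\begin{proposition}\label{prop:ideal}
Let $W\subseteq V$ be a non-zero $\s$-submodule which commutes with $[\n,\n]$. Put $Z=[W,V]$ and $a=\dim\n-\dim W$. Assume that, for every non-zero $f\in Z^*$, the form $f([-,-])$ on $W$ has rank at least $5aM^2$. Then $\g$ is not strongly perfect.
\end{proposition}
\begin{proof}
Put $z=\dim Z$, so that $z\leq M\leq a$. The assumption on the ranks implies that $Z=[W,W]$. For $w,w'\in W$ and $x\in\n$ we have
$$[[w,w'],x]=[w,[w',x]]-[w',[w,x]]=0,$$
so $Z$ is central in $\n$. Hence $\h=W\oplus Z$ is an $\s$-stable ideal of $\n$. It has a derivation of non-zero trace, equal to $1$ on $W$ and to $2$ on $Z$. The cycle $[\h]$ is $\s$-invariant, since $\s$ has no non-trivial characters. By Lemmas~\ref{lem:detect} and \ref{lem:trace}, it is enough to show that $[\h]\neq0$ in $H_*(\n)$.

Let $\q=\n/\h$. Poincar\'e duality for $\n$ takes $[\h]$ to the pull-back of a volume form of $\q$. This form is non-zero in $H^*(\q)$, as $\q$ is nilpotent. It is therefore enough to prove that $H^*(\q)\to H^*(\n)$ is injective. We do so by restricting to a suitable subalgebra, which need not be $\s$-stable.

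Let $\n_0$ be the sum of $[\n,\n]$ and a complement to $W$ in $V$. It is an ideal of dimension $a$, and $\n_0/Z=\q$. Put $h=\lfloor\frac12\dim\q\rfloor$ and choose a basis $e_1,\dots,e_z$ of $Z$. We claim that there are vectors
$$x_{ij},\,y_{ij}\in W\qquad(1\leq i\leq z,\ 1\leq j\leq h)$$
which commute with $\n_0$, satisfy $[x_{ij},y_{ij}]=e_i$, and otherwise commute with each other.

Choose the pairs one at a time. At any stage, let $W'$ be the centraliser in $W$ of $\n_0$ and of the vectors already chosen. Its codimension in $W$ is at most $z(a+2hz)\leq2az^2$. So, for $f\neq 0$, the form $f([-,-])$ has rank at least $5aM^2-4az^2\geq z$ on $W'$. The union of the kernels of these forms on $W'$, taken over the projective space of $Z^*$, has dimension at most $(\dim W'-z)+(z-1)$. Hence some $x\in W'$ lies in none of the kernels. This means that $[x,W']=Z$, and the next pair can be chosen.

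The chosen vectors are linearly independent. Let $W_0$ be their span, and let $\n'=\n_0\oplus W_0$. The algebra of cochains of the subalgebra $\n'$ is
$$\Lambda\q^*\otimes\Lambda W_0^*\otimes\Lambda(\zeta_1,\dots,\zeta_z).$$
Here $\Lambda\q^*$ is the cochain algebra of $\q$, the elements of $W_0^*$ are closed, and
$$d\zeta_i=\gamma_i+\eta_i,\qquad \eta_i=-\sum_jx_{ij}^*\wedge y_{ij}^*,$$
with closed $\gamma_i\in\Lambda^2\q^*$.

The $\eta_i$ generate a subalgebra $B$ of $\Lambda W_0^*$ whose only relations are $\eta_i^{h+1}=0$. It is the algebra of invariants of the product of $z$ copies of $Sp_{2h}$, so the invariant projection $\pi:\Lambda W_0^*\to B$ is $B$-linear. Since $2(h+1)>\dim\q$, we have $\gamma_i^{h+1}=0$. Hence there is a homomorphism $\varphi:B\to\Lambda\q^*$ with $\varphi(\eta_i)=-\gamma_i$, and its image consists of closed forms.

Define a linear map from the cochains of $\n'$ to $\Lambda\q^*$ as follows. It kills every monomial which contains some $\zeta_i$, and it sends $\alpha\otimes\beta\in\Lambda\q^*\otimes\Lambda W_0^*$ to $\alpha\wedge\varphi(\pi\beta)$. This map kills all multiples of $\gamma_i+\eta_i$, so it commutes with the differentials. It is the identity on $\Lambda\q^*$. Therefore $H^*(\q)\to H^*(\n')$ is injective. As it factors through $H^*(\n)$, the proof is complete.
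\end{proof}

\section{Invariants in exterior algebras}

This section is about representations of $\s$ only. Its purpose is to verify the hypothesis of Proposition~\ref{prop:tensors} when $[U,U]$ is small.

\subsection{Characters close to their maximum}

\begin{lemma}\label{lem:character}
Assume that $K$ is simple, and let $\delta(g)$ be the distance from $g\in K$ to $Z(K)$. Then, for all $\lambda$ and $g$,
$$|\chi_{V_\lambda}(g)|\leq\dim V_\lambda\,\Bigl(1-c\min\bigl(1,\|\lambda\|^2\delta(g)^2\bigr)\Bigr).$$
\end{lemma}
\begin{proof}
We may assume that $\lambda\neq0$ and that $g$ lies in the maximal torus $T$. The roots embed $T/Z(K)$ into a product of circles. Hence there is a root $\alpha$ with $\alpha(g)=e^{i\phi}$ and $c\,\delta(g)\leq|\phi|\leq\pi$.

Decompose $V_\lambda$ into irreducible modules for the subgroup generated by $T$ and the $SU(2)$ of the root $\alpha$. On a summand of dimension $s+1$, the trace of $g$ has absolute value
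\begin{equation}\label{eq:string}
\bigl|1+e^{i\phi}+\dots+e^{is\phi}\bigr|\leq(s+1)\bigl(1-c\min(1,s^2\phi^2)\bigr).
\end{equation}
Indeed, if $(s+1)|\phi|\geq2\pi$, the left-hand side is at most $\pi/|\phi|\leq(s+1)/2$. Otherwise, write its square as $\sum_{j,j'}\cos((j-j')\phi)$, and apply the inequality $\cos x\leq1-2x^2/\pi^2$, valid for $|x|\leq\pi$, to the terms with $|j-j'|\leq(s+1)/2$.

Every summand has $s\leq C\|\lambda\|$, so that
$$\min(1,s^2\phi^2)\geq c\,\frac{s^2}{\|\lambda\|^2}\,\min\bigl(1,\|\lambda\|^2\phi^2\bigr).$$
The trace of the square of the coroot $\alpha^\vee$ on $V_\lambda$ equals $\frac13\sum(s+1)s(s+2)$, the sum being over the summands. It also equals $\dim V_\lambda$ times the Casimir eigenvalue $(\lambda,\lambda+2\rho)$, up to a positive factor independent of $\lambda$. Hence $\sum(s+1)s^2\geq c\|\lambda\|^2\dim V_\lambda$. Adding up the inequalities (\ref{eq:string}) gives the result.
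\end{proof}

We return to an arbitrary $K$. For a module $U$ of dimension $n\geq1$ put
$$\kappa(g)=1-\frac{\Re\chi_U(g)}{n}.$$
This measures the average distance of the eigenvalues of $g$ from $1$. For uniform modules it controls every eigenvalue.

\begin{lemma}\label{lem:flat}
There is a constant $c_0>0$, depending only on $\s$, with the following property. If $U$ is uniform and $\kappa(g)\leq c_0$, then the eigenvalues of $g$ on $U$ can be written as $e^{i\theta_1},\dots,e^{i\theta_n}$ with
$$\sum_j\theta_j=0,\qquad|\theta_j|\leq C\sqrt{\kappa(g)}.$$
\end{lemma}
\begin{proof}
Write $g=(g_1,\dots,g_r)$, and let $\delta_i$ be the distance from $g_i$ to $Z(K_i)$. An irreducible character of $K$ is a product of irreducible characters of the $K_i$. Applying Lemma~\ref{lem:character} to each summand of $U$, we get
$$\kappa(g)\geq c\min(1,L_i^2\delta_i^2)$$
for every $i$. If $c_0$ is small enough, this gives $L_i\delta_i\leq C\sqrt{\kappa(g)}$.

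Write $g=\zeta\exp(x_1+\dots+x_r)$, where $\zeta$ is central and $x_i$ is a vector of length $\delta_i$ in the Lie algebra of $K_i$. The sum $x_1+\dots+x_r$ acts on $U$ with trace zero. Its eigenvalues $i\theta_j$ satisfy $|\theta_j|\leq C\sum_iL_i\delta_i\leq C\sqrt{\kappa(g)}$. The element $\zeta$ acts by a scalar $\varepsilon$, which is a root of unity of order dividing $|Z(K)|$. We have $1-\Re\varepsilon\leq\kappa(g)+C\sqrt{\kappa(g)}$, and so $\varepsilon=1$ if $c_0$ is small enough.
\end{proof}

\subsection{Counting invariants}

\begin{proposition}\label{prop:count}
There is a constant $C_1$, depending only on $\s$, with the following property. Let $U$ be a uniform module of dimension $n\geq C_1$, and let $X$ be any module with
$$\dim X\leq\frac{n^2}{C_1(\log n)^6}.$$
Then $\dim(\Lambda^kU)^\s>\dim(X\otimes\Lambda^{k-2}U)^\s$ for some $k$ with $1\leq k\leq C_1(\log n)^3$.
\end{proposition}
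\begin{proof}
Let $D=\dim K$, and put
$$Q=16D\log n,\qquad t=\frac{AQ^3}{n},$$
where the constant $A\geq1$ will be chosen below, depending only on $\s$. We take $n$ large compared with $A$; in particular, $t\leq1/2$. Set
$$u_k=\dim(\Lambda^kU)^\s-\dim(X\otimes\Lambda^{k-2}U)^\s,\qquad P(g)=\frac{\det_U(1+tg)}{(1+t)^n}.$$
The dimension of the space of invariants is the integral of the character. Hence
\begin{equation}\label{eq:series}
\sum_{k\geq0}u_kt^k=(1+t)^n\int_KP(g)\bigl(1-t^2\chi_X(g)\bigr)\,dg .
\end{equation}
We have $u_0=1$. For $k>2etn$ we have $u_kt^k\leq\binom nkt^k\leq(etn/k)^k\leq2^{-k}$, so these terms add up to at most $1$. It is therefore enough to show that (\ref{eq:series}) is greater than $2$.

The function $P$ need not be real. We shall show that its argument is small on a set which carries most of
$$J=\int_K|P(g)|\,dg.$$
If $e^{i\theta_j}$ are the eigenvalues of $g$ on $U$, then
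\begin{equation}\label{eq:modulus}
|P(g)|^2=\prod_{j=1}^n\Bigl(1-\frac{2t}{(1+t)^2}(1-\cos\theta_j)\Bigr).
\end{equation}
All highest weights of $U$ satisfy $\|\lambda_i\|<n$. So, on the ball of radius $n^{-2}$ about the identity, we can take $|\theta_j|\leq C/n$, and (\ref{eq:modulus}) gives $|P|\geq1/2$. This ball has measure at least $cn^{-2D}$. Consequently, for large $n$,
\begin{equation}\label{eq:mass}
J\geq n^{-3D}.
\end{equation}

Formula (\ref{eq:modulus}) also gives $|P(g)|\leq e^{-tn\kappa(g)/4}$ for all $g$. Let $G\subseteq K$ be the set where $tn\kappa(g)\leq Q$. Outside $G$ we have $|P|\leq n^{-4D}\leq J/10$. On $G$ we have $\kappa\leq1/(AQ^2)\leq c_0$, so that Lemma~\ref{lem:flat} applies. The argument of $1+te^{i\theta}$ is an odd function of $\theta$ whose third derivative is bounded by an absolute multiple of $t$. Hence
$$\arg(1+te^{i\theta})=\frac{t}{1+t}\,\theta+O(t|\theta|^3).$$
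Sum this over the angles provided by Lemma~\ref{lem:flat}. The linear terms cancel, and for $g\in G$ we obtain
$$|\arg P(g)|\leq C\,tn\,\kappa(g)^{3/2}\leq CA^{-1/2},$$
with $C$ independent of $A$. Fix $A$ so that the right-hand side is at most $\pi/3$. Then $\Re P\geq|P|/2$ on $G$, and
$$\int_K\Re P\,dg\geq\frac12\Bigl(J-\frac J{10}\Bigr)-\frac J{10}>\frac J3 .$$

If $C_1$ is large enough, the assumption on $X$ gives $t^2|\chi_X|\leq t^2\dim X\leq1/6$. The integral in (\ref{eq:series}), which is real, is then at least $J/6$. Finally, $(1+t)^n\geq e^{tn/2}\geq e^{Q/2}=n^{8D}$. Together with (\ref{eq:mass}), this shows that (\ref{eq:series}) is at least $n^{5D}/6>2$.
\end{proof}

\subsection{Summands of a tensor square}
Let $p$ be the number of positive roots of $\s$.

\begin{lemma}\label{lem:square}
Let $n=\dim V_\lambda$. Every irreducible summand $V_\nu$ of $V_\lambda\otimes V_\lambda$ has dimension at most $4^p\,n^{2-1/p}$.
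\end{lemma}
\begin{proof}
Choose a simple root $\alpha$ for which $b=\langle\lambda,\alpha^\vee\rangle$ is largest, and let $\omega$ be the corresponding fundamental weight. The weights $b\rho-\lambda$ and $\lambda-b\omega$ are dominant, so Weyl's dimension formula gives
$$n\leq(b+1)^p,\qquad\dim V_{\lambda+b\omega}\leq2^pn .$$
The Clebsch--Gordan rule, applied to the $\alpha$-string through the highest vector of $V_{b\omega}$, shows that $V_{b\omega}\otimes V_{b\omega}$ contains $V_{2b\omega-j\alpha}$ for $0\leq j\leq b$.

Recall that the triples $(\mu,\mu',\mu'')$ with $V_{\mu''}\subseteq V_\mu\otimes V_{\mu'}$ are closed under addition; see, for instance, \cite{Ze}. Indeed, the Cartan product makes $R=\bigoplus_\mu V_\mu$ the ring of functions on an irreducible variety, and a product of highest vectors in the domain $R\otimes R$ is a non-zero highest vector. It follows that $V_{\lambda+b\omega}\otimes V_{\lambda+b\omega}$ contains the $b+1$ distinct modules $V_{\nu+2b\omega-j\alpha}$. Each of them has dimension at least $\dim V_\nu$, since $2b\omega-j\alpha$ is dominant. Therefore $(b+1)\dim V_\nu\leq4^pn^2$, and $b+1\geq n^{1/p}$.
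\end{proof}

\section{Pirashvili's conjecture}

The first result holds with no restriction on the Levi factor.

\begin{theorem}\label{thm:derived}
If $\g=\s\ltimes\n$ is strongly perfect and $M=\dim[\n,\n]$, then $\dim\n\leq(2M)^{3M+2}$.
\end{theorem}
\begin{proof}
If $M=0$ and $\n\neq0$, Proposition~\ref{prop:ideal} applies with $W=V$. So let $M\geq1$.

We construct a decreasing sequence of submodules $W\subseteq V$. For each of them, write $Z=[W,V]$ and $a=\dim\n-\dim W$. Start with the centraliser of $[\n,\n]$ in $V$. It is the kernel of a map $V\to\operatorname{End}([\n,\n])$, so that $a\leq M^2+M\leq2M^2$.

Suppose that, for some non-zero $f\in Z^*$, the form $f([-,-])$ has rank less than $5aM^2$ on $W$. Then it has rank less than $5aM^2+a$ as a pairing of $W$ with $V$. The submodule $F\subseteq Z^*$ generated by $f$ is spanned by at most $M$ translates of $f$ under $K$, and they all give pairings of the same rank. Replace $W$ with the submodule
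$$W'=\{w\in W:\ f'([w,V])=0\text{ for all }f'\in F\}.$$
The new value of $a$ is at most $a+M(5aM^2+a)\leq7M^3a$. The new $Z$ is annihilated by $F$, so it is strictly smaller than the old one.

After at most $M$ such steps, the condition on the ranks in Proposition~\ref{prop:ideal} is satisfied, and
$$a\leq2M^2(7M^3)^M\leq(2M)^{3M+2}.$$
As $\g$ is strongly perfect, that proposition forces $W=0$. Hence $\dim\n=a$.
\end{proof}

Once the Levi factor is fixed, the bound on the number of generators becomes much stronger. The dimension of $[\n,\n]$ must be nearly as large as it is in the free two-step nilpotent algebra on $V$.

\begin{theorem}\label{thm:wide}
For each semisimple $\s$ with $r$ simple factors there is a constant $C$ with the following property. If $\g=\s\ltimes\n$ is perfect, $N=\dim\n/[\n,\n]\geq C$ and
$$\dim[\n,\n]\leq\frac{N^2}{C(\log N)^{2r+6}},$$
then $HL_k(\g)\to H_k(\g)$ is non-zero for some $k$ with $1\leq k\leq C(\log N)^3$. In particular, $\g$ is not strongly perfect.
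\end{theorem}
\begin{proof}
By (\ref{eq:pieces}), $V$ has a uniform submodule $U$ of dimension $n\geq cN/(\log N)^r$. If $C$ is large enough, then $U$ and $X=[U,U]\subseteq[\n,\n]$ satisfy the assumptions of Proposition~\ref{prop:count}. The statement now follows from Proposition~\ref{prop:tensors}.
\end{proof}

The next theorem involves only the number of irreducible summands of $[\n,\n]$, and not their dimensions.

\begin{theorem}\label{thm:length}
For each semisimple $\s$ there is a constant $C$ with the following property. If $\g=\s\ltimes\n$ is strongly perfect and the $\s$-module $[\n,\n]$ has length $\ell$, then $\dim\n\leq C(\ell+1)^C$.
\end{theorem}
\begin{proof}
Let $U\subseteq V$ be irreducible, of dimension $n$. The module $[U,U]$ is a quotient of $U\otimes U$ and a submodule of $[\n,\n]$. By Lemma~\ref{lem:square}, its dimension is at most $4^p\ell\,n^{2-1/p}$. Since $U$ is uniform and $\g$ is strongly perfect, Propositions~\ref{prop:tensors} and \ref{prop:count} show that either $n<C_1$ or
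$$4^p\ell\,n^{2-1/p}>\frac{n^2}{C_1(\log n)^6}.$$
In both cases $n\leq C(\ell+1)^{2p}$. Thus all weights of $V$ have norm at most $C(\ell+1)^{2p}$.

The nilpotency class of $\n$ is at most $\ell+1$. So every irreducible summand of $[\n,\n]$ occurs in $V^{\otimes j}$ for some $j\leq\ell+1$, and its highest weight has norm at most $C(\ell+1)^{2p+1}$. Weyl's dimension formula now gives $M\leq C(\ell+1)^{p(2p+1)+1}$. By Theorem~\ref{thm:wide}, we have $N\leq C(M+1)$. Since $\dim\n=N+M$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:finite}
Each of the following classes contains only finitely many strongly perfect Lie algebras, up to isomorphism:
\begin{enumerate}
\item the Lie algebras with no non-zero semisimple direct summand and with a given value of $\dim[\n,\n]$;
\item the Lie algebras with a given Levi factor $\s$ and a given length of the $\s$-module $[\n,\n]$.
\end{enumerate}
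\end{corollary}
\begin{proof}
In the first case $\s$ acts faithfully on $\n$, since the kernel of the action is a semisimple direct summand of $\g$. Hence Theorem~\ref{thm:derived} bounds $\dim\g$. In the second case $\dim\g$ is bounded by Theorem~\ref{thm:length}.

A strongly perfect Lie algebra has $H^2(\g,\g)=0$. By the theorem of Nijenhuis and Richardson \cite{NR}, its isomorphism class is then Zariski open in the variety of Lie algebra structures on the underlying vector space. This variety has finitely many irreducible components, so there are finitely many such classes in each dimension.
\end{proof}

\begin{remark}
The radical of Benayadi's algebra \cite{Be} is a sum of four irreducible $\mathfrak{sl}_2$-modules. By Corollary~\ref{cor:finite}, among all Lie algebras of this form, with arbitrary highest weights and arbitrary brackets, at most finitely many are counterexamples to Pirashvili's conjecture. The same is true for any other number of summands.
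\end{remark}

\begin{remark}
The arguments above do not treat radicals with few generators and a large nilpotency class, or radicals in which the brackets of the generators are almost linearly independent. Nor do they treat families in which $\s$ and $[\n,\n]$ grow together. In all these cases the conjecture is still open.
\end{remark}

\end{document}
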